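\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Crossing Times and Velocity Bounds for Quantum Walks]
{Crossing Times and a Short Proof of the Bottleneck and Harmonic-Type
Velocity Bounds for Quantum Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bottleneck theorem and the refined harmonic bound
of Abdul-Rahman, Jackson and Ong for periodic quantum walks. Both estimates
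follow from one elementary principle: every partition of the line into cells
around the coins gives an explicit crossing time for each cell, and the velocity
is at most length divided by time. The principle is proved by a triangle
inequality and a telescoping sum, without spectral theory. It gives the
bottleneck estimate for every value of the weak transmission parameter, improves
the refined harmonic bound, and does not require periodicity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantum walk with periodic coins typically spreads at a positive speed. For a
constant coin this speed is the \emph{transmission parameter}, the modulus of the
diagonal entries of the coin. For longer periods there is in general no closed
formula, and one asks how the transmission parameters within a period limit the
speed.

For walks in periodic electric fields, velocity bounds and exact velocities were
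obtained in \cite{ARS,ARCSW}, and matching Lieb--Robinson bounds in \cite{ARCS}.
Walks with sparse, nearly reflecting coins were studied in \cite{ARJS}. For
general periodic coins, Abdul-Rahman, Jackson and Ong \cite{AJO} proved two main
theorems. The first describes a bottleneck: when one transmission parameter
$\varrho$ tends to zero, the velocity divided by $\varrho$ has a limit, which obeys
an explicit bound. The second bounds the velocity by the harmonic mean of the
transmission parameters, with a correction for the variation between neighboring
coins.

The proofs in \cite{AJO}, which are the only ones we know, estimate derivatives
of Floquet eigenvalues. They use simplicity of the Floquet spectrum and
Hellmann--Feynman formulas, and they treat period two by a separate computation.
The bottleneck theorem then requires analytic perturbation theory, and the
refined harmonic bound requires recursions for certain residuals of the Floquet
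eigenvectors.

Here both estimates are special cases of one inequality,
Theorem~\ref{thm:general}, which we prove directly from the definition of the
velocity. It involves a free choice of points at which the line is cut into cells.
Cutting each bond at its midpoint gives the harmonic mean. Moving each cut away
from the more reflecting of its two coins gives the refined bound. Giving one
coin the largest possible cell gives the bottleneck estimate. The Fourier
transform appears only at the end, to show that the limit in the bottleneck
theorem exists and to evaluate it in the extremal case.

Several ingredients come from earlier work. Replacing the position operator by
one adapted to the coins is the method of Abdul-Rahman, Jackson and Salah
\cite{ARJS}. Measuring distance by travel time is the idea behind Agmon-type
metrics; for Jacobi matrices, Matsuura, Kawamura, Salfi and Iso \cite{MKSI} prove
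a light cone in the metric given by the reciprocal hoppings. The current through
a coin, and the case $\ell=r$ of Lemma~\ref{lem:coin}, appear in
\cite[Section~5]{AJO} for Floquet eigenvectors. Our contribution is to weight the
two sides of a coin unequally, in such a way that the weights telescope in time.

Section~\ref{sec:model} contains the definitions and statements. The
crossing-time bound is proved in Section~\ref{sec:general}. We deduce the
harmonic-type bounds in Section~\ref{sec:harmonic} and the bottleneck theorem in
Section~\ref{sec:bottleneck}. Appendix~\ref{sec:aperiodic} records a consequence
for limit-periodic walks, a case left open in \cite{AJO}. No result from the
references is used in the proofs.

\section{The model and main results}\label{sec:model}

\subsection{The shift-coin setup}

Let $\mathcal H=\ell^2(\Z)\otimes\C^2$, with standard basis $\delta_j^\pm$, and
write $\psi_j^\pm$ for the coordinates of $\psi\in\mathcal H$. A sequence
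$c=((a_j,b_j))_{j\in\Z}$ in $\C^2$ with $|a_j|^2+|b_j|^2=1$ determines the
unitary shift-coin walk $U=SC(c)$, which acts by
\begin{equation}\label{def:U}
\begin{bmatrix}(U\psi)_{j+1}^+\\ (U\psi)_{j-1}^-\end{bmatrix}
=\begin{bmatrix}a_j&b_j\\-\overline{b_j}&\overline{a_j}\end{bmatrix}
\begin{bmatrix}\psi_j^+\\ \psi_j^-\end{bmatrix},\qquad j\in\Z.
\end{equation}
When $c$ has period $p\geq1$, not necessarily minimal, we write $U=U_p(c)$. With
the position operator $Q\delta_j^\pm=j\delta_j^\pm$, the velocity is
\begin{equation}\label{def:v}
v(U)=\sup_{\substack{\psi\in D(Q)\\ \|\psi\|=1}}\
\limsup_{t\to\infty}\frac1t\|QU^t\psi\|.
\end{equation}
A site with $|a_j|=1$ is a \emph{perfect transmitter}. As in the two theorems of
\cite{AJO}, we assume that $a_j\neq0$ for all $j$.

\subsection{The bottleneck regime}

Fix a $p$-periodic sequence, a site $m$, and phases $|\alpha|=|\beta|=1$. Let
$c(\varrho)$ be obtained by replacing the pairs at the sites $m+p\Z$ by
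$(\alpha\varrho,\beta\sqrt{1-\varrho^2})$.

If all other sites are perfect transmitters, we speak of the \emph{extremal case}
and set $B_m:=1$. Otherwise, let $L_m$ and $R_m$ be the lengths of the runs of
perfect transmitters immediately to the left and to the right of $m$, and set
\[
B_m:=\frac{p}{2\sqrt{(L_m+1)(R_m+1)}}.
\]

\begin{theorem}\label{thm:bottleneck}
The walks $U_p(c(\varrho))$ have the following properties.
\begin{enumerate}[(i)]
\item $v(U_p(c(\varrho)))\leq B_m\,\varrho$ for every $0<\varrho\leq1$.
\item The limit $\lim_{\varrho\downarrow0}v(U_p(c(\varrho)))/\varrho$ exists and
is at most $B_m$. In the extremal case it equals $1$.
\end{enumerate}
\end{theorem}

Part (ii) is \cite[Theorem~2.3]{AJO}. Part (i) shows that the same constant works
without passing to the limit, even if $m$ is not the weakest site.

\subsection{Harmonic-type bounds}

For $p$-periodic $c$, put
\[
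t_j:=\sqrt{\frac{1-|a_j|}{1+|a_j|}},\qquad
\mu_a:=\max_k\frac{|a_k|^2}{1+|a_k|},\qquad
d_j:=\sqrt{\frac1{|a_j|}-1}.
\]
The harmonic mean and the refined harmonic mean of \cite{AJO} are
\[
H(c):=p\Bigg(\sum_{j=1}^p\frac1{|a_j|}\Bigg)^{-1},\qquad
\widetilde H(c):=p\Bigg(\sum_{j=1}^p\frac1{|a_j|}
+\frac1{4\mu_a}\sum_{j=1}^p(t_{j+1}-t_j)^2\Bigg)^{-1}.
\]
Our argument produces the variant
\[
H_*(c):=p\Bigg(\sum_{j=1}^p\frac1{|a_j|}
+\frac14\sum_{j=1}^p(d_{j+1}-d_j)^2\Bigg)^{-1}.
\]

\begin{theorem}\label{thm:harmonic}
For every $p$-periodic $c$ with nonzero transmission parameters,
\[
v(U_p(c))\leq H_*(c)\leq\widetilde H(c)\leq H(c).
\]
\end{theorem}

With $H_*(c)$ omitted, this is \cite[Theorem~2.5]{AJO}.

\subsection{A general crossing-time bound}

Now let $c$ be any sequence with $a_j\neq0$. By a \emph{partition} we mean a
nondecreasing real sequence $(z_j)_{j\in\Z}$ such that $\sup_j|z_j-j|<\infty$ and
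\begin{equation}\label{def:partition}
z_{j-1}\leq j\leq z_j\qquad\text{whenever }|a_j|<1.
\end{equation}
We call $[z_{j-1},z_j]$ the cell of site $j$, and define its \emph{crossing time}
by
\begin{equation}\label{def:tau}
\tau_j:=\sqrt{(\ell_j-r_j)^2+\frac{4\ell_jr_j}{|a_j|^2}},
\qquad\text{where}\quad \ell_j:=j-z_{j-1},\quad r_j:=z_j-j.
\end{equation}
Note that $\tau_j\geq\ell_j+r_j=z_j-z_{j-1}$, with equality at perfect
transmitters. These are allowed to lie outside their cells.

\begin{theorem}\label{thm:general}
Given a partition, define $(\xi_j)_{j\in\Z}$ by $\xi_0=0$ and
$\xi_j-\xi_{j-1}=\tau_j$. Then
\begin{equation}\label{eq:general}
v(U)\leq\limsup_{|n|\to\infty}\frac{n}{\xi_n}.
\end{equation}
In particular, if $c$ is $p$-periodic and $z_{j+p}=z_j+p$ for all $j$, then
\begin{equation}\label{eq:periodic}
v(U_p(c))\leq\frac{p}{\tau_1+\dots+\tau_p}.
\end{equation}
\end{theorem}

Two examples show how the theorem is used.
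\begin{enumerate}[(A)]
\item The midpoints $z_j=j+\frac12$ give $\tau_j=1/|a_j|$. Thus
\eqref{eq:periodic} is already the harmonic bound $v(U_p(c))\leq H(c)$.
\item For $p\geq2$, site $m$ may be given the cell $[m-1,m+1]$. Then
$\tau_m=2/|a_m|$, and hence $v(U_p(c))\leq p|a_m|/2$. This is the bottleneck
estimate for $L_m=R_m=0$.
\end{enumerate}

\section{Proof of the crossing-time bound}\label{sec:general}

\subsection{The current through one coin}

A coin $(a,b)$ maps incoming amplitudes $x,y$ to outgoing amplitudes $x'=ax+by$
and $y'=-\overline bx+\overline ay$. By unitarity, the net current to the right
is the same on both sides of the coin:
\begin{equation}\label{def:K}
K:=|x|^2-|y'|^2=|x'|^2-|y|^2
=|a|^2(|x|^2-|y|^2)+2\Re(\overline ab\,\overline xy).
\end{equation}

\begin{lemma}\label{lem:coin}
Let $a\neq0$. Assume that $\ell,r\geq0$, or that $|a|=1$ and $\ell+r\geq0$. Then
\[
|K|\sqrt{(\ell-r)^2+\frac{4\ell r}{|a|^2}}
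\leq\big(\ell|x|^2+r|y|^2\big)+\big(r|x'|^2+\ell|y'|^2\big).
\]
\end{lemma}

\begin{proof}
If $|a|=1$, the claim reads
$(\ell+r)\big||x|^2-|y|^2\big|\leq(\ell+r)(|x|^2+|y|^2)$. So let $\ell,r\geq0$,
and put
\[
w:=\overline xx'-\overline{y'}y=a(|x|^2-|y|^2)+2b\,\overline xy.
\]
By \eqref{def:K} we have $K=\Re(\overline aw)$, so $|w|\geq|K|/|a|$. In the
Euclidean space $\R\times\C$, the vectors
\[
\big(\ell|x|^2-r|x'|^2,\ 2\sqrt{\ell r}\,\overline xx'\big)
\qquad\text{and}\qquad
\big(\ell|y'|^2-r|y|^2,\ 2\sqrt{\ell r}\,\overline{y'}y\big)
\]
have lengths $\ell|x|^2+r|x'|^2$ and $\ell|y'|^2+r|y|^2$. Their difference is
$\big((\ell-r)K,\,2\sqrt{\ell r}\,w\big)$. The claim follows from the triangle
inequality.
\end{proof}

\subsection{Telescoping in time}

Write $\langle A\rangle_\psi:=\langle\psi,A\psi\rangle$, and let $K_j(\psi)$ be
the current \eqref{def:K} for the coin at $j$, with $(x,y)=(\psi_j^+,\psi_j^-)$.
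To the bond between $j$ and $j+1$ we attach the subspace
\[
\mathcal E_j:=\operatorname{span}\{\delta_j^-,\delta_{j+1}^+\}.
\]
By \eqref{def:U}, the amplitudes $x,y'$ of the coin at $j$ belong to
$\mathcal E_{j-1}$, and $x',y$ belong to $\mathcal E_j$. Hence, if $(\xi_j)$ is
any real sequence and $X$ is multiplication by $\xi_j$ on $\mathcal E_j$, then
for finitely supported $\psi$,
\begin{equation}\label{eq:flux}
\langle X\rangle_{U\psi}-\langle X\rangle_\psi
=\sum_j(\xi_j-\xi_{j-1})K_j(\psi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $(\xi_j)$ as in the theorem, and let $\psi$ be finitely supported. Define a
bounded diagonal operator $G$ by $G\delta_j^+=\ell_j\delta_j^+$ and
$G\delta_j^-=r_j\delta_j^-$. Apply Lemma~\ref{lem:coin} to each term of
\eqref{eq:flux}. Since $r_j=1-\ell_{j+1}$ and $\ell_j=1-r_{j-1}$, we get
\[
\big|\langle X\rangle_{U\psi}-\langle X\rangle_\psi\big|
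\leq\sum_j\tau_j|K_j(\psi)|
\leq\langle G\rangle_\psi+\langle 1-G\rangle_{U\psi}
=\|\psi\|^2+\langle G\rangle_\psi-\langle G\rangle_{U\psi}.
\]
Sum this inequality over the states $\psi,U\psi,\dots,U^{t-1}\psi$. The terms
with $G$ telescope, leaving
\[
\big|\langle U^{-t}XU^t-X\rangle_\psi\big|\leq(t+2\|G\|)\|\psi\|^2.
\]
The operator $U^{-t}XU^t-X$ is symmetric on the finitely supported vectors, so by
polarization its norm is at most $t+2\|G\|$. Therefore
\begin{equation}\label{eq:speed-one}
\|XU^t\psi\|\leq\|X\psi\|+(t+2\|G\|)\|\psi\|.
\end{equation}

Let $\kappa$ exceed the right-hand side of \eqref{eq:general}. Then
$|Q|\leq\kappa|X|+M$ entrywise for some constant $M$, and \eqref{eq:speed-one}
gives
\[
\limsup_{t\to\infty}\frac1t\|QU^t\psi\|\leq\kappa\|\psi\|.
\]
This extends to all $\psi\in D(Q)$ by truncation. Indeed, $\|[Q,U]\|=1$, so the
discarded tail $\phi$ satisfies $\|QU^t\phi\|\leq\|Q\phi\|+t\|\phi\|$, and
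$\|\phi\|$ is as small as we like. Thus $v(U)\leq\kappa$.
\end{proof}

\section{The harmonic-type velocity bounds}\label{sec:harmonic}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
Cut the bond $[j,j+1]$ in the ratio $d_j:d_{j+1}$, that is, take
\begin{equation}\label{eq:cuts}
z_j:=j+\frac{d_j}{d_j+d_{j+1}},
\end{equation}
with $z_j:=j+\frac12$ if $d_j=d_{j+1}=0$. We claim that
\begin{equation}\label{eq:local}
\tau_j\geq z_j-z_{j-1}+d_j^2+\tfrac14d_j(2d_j-d_{j-1}-d_{j+1}).
\end{equation}
For $d_j=0$ this is an equality. For $d_j>0$, put
\[
q:=\frac{4\ell_jr_j}{(\ell_j+r_j)^2}\in(0,1],\qquad
s:=\frac14\Big(\frac1{\ell_j}+\frac1{r_j}\Big)
=\frac{d_{j-1}+2d_j+d_{j+1}}{4d_j}.
\]
Concavity of the square root gives
\[
\tau_j=(\ell_j+r_j)\sqrt{1-q+\frac q{|a_j|^2}}
\geq(\ell_j+r_j)\Big(1-q+\frac q{|a_j|}\Big)
=z_j-z_{j-1}+\frac{d_j^2}{s},
\]
and \eqref{eq:local} follows from $1/s\geq2-s$. Summing \eqref{eq:local} over a
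period and using $1+d_j^2=1/|a_j|$, we find
\[
\sum_{j=1}^p\tau_j\geq\sum_{j=1}^p\frac1{|a_j|}
+\frac14\sum_{j=1}^p(d_{j+1}-d_j)^2.
\]
By \eqref{eq:periodic}, $v(U_p(c))\leq H_*(c)$.

To compare the means, note that $t_j=f(d_j)$ with $f(d)=d/\sqrt{2+d^2}$. The
derivative $f'(d)=2(2+d^2)^{-3/2}$ is positive and decreasing for $d\geq0$, and
for every $k$,
\[
f'(d_k)^2=\frac4{(2+d_k^2)^3}\leq\frac1{(1+d_k^2)(2+d_k^2)}
=\frac{|a_k|^2}{1+|a_k|}\leq\mu_a.
\]
The mean value theorem gives $(t_{j+1}-t_j)^2\leq\mu_a(d_{j+1}-d_j)^2$. Hence
$H_*(c)\leq\widetilde H(c)\leq H(c)$.
\end{proof}

\section{The bottleneck effect}\label{sec:bottleneck}

\subsection{The velocity bound}

\begin{proof}[Proof of Theorem~\ref{thm:bottleneck}(i)]
Put $\ell=r=p/2$ in the extremal case, and $\ell=L_m+1$, $r=R_m+1$ otherwise. The
interval $I=[m+r,\,m+p-\ell]$ is nonempty and contains every site $m<j<m+p$ with
$|a_j|<1$. For $m\leq j<m+p$, let $z_j$ be the point of $I$ nearest to $j$, and
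extend by $z_{j+p}=z_j+p$. This sequence is nondecreasing, it has $z_j=j$ for
$j\in I$, and the cell of $m$ is $[m-\ell,m+r]$. So it is a partition, and
\eqref{eq:periodic} gives
\[
v(U_p(c(\varrho)))\leq\frac p{\tau_m}
\leq\frac{p\,\varrho}{2\sqrt{\ell r}}=B_m\,\varrho.\qedhere
\]
\end{proof}

\subsection{The decoupled limit}

All the inequalities are now proved. What remains is the existence of the limit
and its value in the extremal case. We use the standard description of the
velocity as a time average in Fourier space, cf.\ \cite{BCA,AVWW}. The role of
simplicity at $\varrho=0$, and formula \eqref{eq:limit}, are taken from
\cite[Sections~4 and~6]{AJO}. Since the factor $\varrho$ can be pulled out of the
current exactly, continuity is enough to obtain the formula.

\begin{proof}[Proof of Theorem~\ref{thm:bottleneck}(ii)]
Translate so that $m=0$, and write $U_\varrho=U_p(c(\varrho))$ for
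$0\leq\varrho\leq1$. Let $N$ be multiplication by $\lfloor j/p\rfloor$ on
$\mathcal E_j$, so that $Q-pN$ is bounded. By \eqref{eq:flux} and \eqref{def:K},
$U_\varrho^*NU_\varrho-N=\varrho A_\varrho$, where
\begin{equation}\label{def:A}
\langle A_\varrho\rangle_\psi=\sum_{j\in p\Z}
\Big(\varrho\big(|\psi_j^+|^2-|\psi_j^-|^2\big)
+2\sqrt{1-\varrho^2}\,
\Re\big(\overline\alpha\beta\,\overline{\psi_j^+}\psi_j^-\big)\Big).
\end{equation}
Consequently, on $D(Q)$,
\[
\frac1t\big(U_\varrho^{-t}NU_\varrho^t-N\big)
=\varrho\cdot\frac1t\sum_{k=0}^{t-1}U_\varrho^{-k}A_\varrho U_\varrho^k.
\]
The eigenspaces of $N$ are translates of
$\mathcal H_0:=\mathcal E_0\oplus\dots\oplus\mathcal E_{p-1}$, which identifies
$\mathcal H$ with $\ell^2(\Z;\mathcal H_0)$. The Fourier transform turns
$U_\varrho$ and $A_\varrho$ into matrices $\widehat U_\varrho(\theta)$ and
$\widehat A_\varrho(\theta)$ on $\mathcal H_0$, jointly continuous in
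$(\varrho,\theta)\in[0,1]\times[0,2\pi]$. For each $\theta$, the average over $k$
converges to
\[
V_\varrho(\theta):=\sum_PP\widehat A_\varrho(\theta)P,
\]
where $P$ runs over the eigenprojections of $\widehat U_\varrho(\theta)$. By
dominated convergence, the averages converge strongly on $\mathcal H$. Since
$D(Q)$ is dense,
\begin{equation}\label{eq:exact}
\frac{v(U_\varrho)}\varrho=p\,\esssup_\theta\|V_\varrho(\theta)\|,
\qquad\varrho>0.
\end{equation}

The walk $U_0$ commutes with $N$, so $\widehat U_0(\theta)=U_0|_{\mathcal H_0}$
for all $\theta$. This matrix has simple eigenvalues. Indeed, suppose that
$\phi\in\mathcal H_0$ satisfies $U_0\phi=\lambda\phi$ with $|\lambda|=1$, and that
$\phi_0^-=0$. Then $\lambda\phi_1^+=\beta\phi_0^-=0$, so $\phi$ vanishes on
$\mathcal E_0$. If $\phi$ vanishes on $\mathcal E_{j-1}$ with $1\leq j<p$, then
\eqref{def:U} and $a_j\neq0$ give first $\phi_j^-=0$ and then $\phi_{j+1}^+=0$.
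By induction, $\phi=0$.

Eigenprojections of simple eigenvalues depend continuously on the matrix. Hence
$V_\varrho(\theta)\to V_0(\theta)$ uniformly in $\theta$ as $\varrho\downarrow0$.
By \eqref{def:A}, the eigenvalues of $V_0(\theta)$ are
\[
\langle\phi,\widehat A_0(\theta)\phi\rangle
=2\Re\big(e^{i\theta}\,\overline\alpha\beta\,\overline{\phi_p^+}\phi_0^-\big),
\]
where $\phi$ runs over an orthonormal eigenbasis of $U_0|_{\mathcal H_0}$. Thus
\eqref{eq:exact} yields
\begin{equation}\label{eq:limit}
\lim_{\varrho\downarrow0}\frac{v(U_\varrho)}\varrho
=2p\max_\phi|\phi_0^-\phi_p^+|.
\end{equation}
By part (i), the limit is at most $B_m$. In the extremal case, $U_0$ permutes the
$2p$ basis vectors of $\mathcal H_0$ in a single cycle, up to phases:
\[
\delta_0^-\to\delta_1^+\to\dots\to\delta_p^+\to\delta_{p-1}^-\to\dots\to\delta_0^-.
\]
Every coordinate of $\phi$ then has modulus $(2p)^{-1/2}$, and the limit is $1$.
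\end{proof}

\appendix

\section{Limit-periodic walks}\label{sec:aperiodic}

Remark (E) after \cite[Theorem~2.5]{AJO} asks whether the harmonic-type bounds
carry over to limit-periodic coins. For any coins with $a_j\neq0$, the midpoint
partition in \eqref{eq:general} bounds $v(U)$ by the upper limit, as
$|n|\to\infty$, of the harmonic mean of the $|a_j|$ between $0$ and $n$. If the
transmission parameters are bounded away from zero, the refined bounds carry over
as well.

\begin{corollary}
Let $c$ be a uniform limit of periodic sequences $c^{(k)}$, and assume that
$\inf_j|a_j|>0$. Then the following limits exist, and
\[
v(SC(c))\leq\lim_{k\to\infty}H_*(c^{(k)})
\leq\lim_{k\to\infty}\widetilde H(c^{(k)})\leq\lim_{k\to\infty}H(c^{(k)}).
\]
\end{corollary}

\begin{proof}
The summands in the three means converge uniformly in $j$, so the limits exist.
They are ordered by Theorem~\ref{thm:harmonic}. For the same reason, the averages
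of
\[
h_j:=\frac1{|a_j|}+\frac14(d_{j+1}-d_j)^2
\]
along either half-line tend to $\lim_k1/H_*(c^{(k)})$. Use the partition
\eqref{eq:cuts}. The proof of \eqref{eq:local} did not use periodicity, and
$(d_j)$ is bounded. Summation by parts therefore gives
$\xi_n\geq\sum_{j=1}^nh_j-O(1)$ and $-\xi_{-n}\geq\sum_{j=1-n}^0h_j-O(1)$ as
$n\to\infty$. Now apply \eqref{eq:general}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ARCS}
H.~Abdul-Rahman, C.~Cedzich, and G.~Stolz,
\emph{Lieb--Robinson bounds for electric quantum walks},
arXiv:2611.20516 (2026).

\bibitem{ARCSW}
H.~Abdul-Rahman, C.~Cedzich, G.~Stolz, and A.~H.~Werner,
\emph{Exponential suppression of transport in electric quantum walks},
arXiv:2511.15664 (2025).

\bibitem{AJO}
H.~Abdul-Rahman, T.~A.~Jackson, and D.~C.~Ong,
\emph{Bottleneck effects and harmonic-type velocity bounds for periodic quantum
walks}, arXiv:2606.27740 (2026).

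\bibitem{ARJS}
H.~Abdul-Rahman, T.~A.~Jackson, and Y.~Salah,
\emph{Absence of ballistic transport in quantum walks with asymptotically
reflecting sites}, arXiv:2604.20654 (2026).

\bibitem{ARS}
H.~Abdul-Rahman and G.~Stolz,
\emph{Exponentially decaying velocity bounds of quantum walks in periodic fields},
Comm. Math. Phys. \textbf{403} (2023), 1297--1327.

\bibitem{AVWW}
A.~Ahlbrecht, H.~Vogts, A.~H.~Werner, and R.~F.~Werner,
\emph{Asymptotic evolution of quantum walks with random coin},
J. Math. Phys. \textbf{52} (2011), 042201.

\bibitem{BCA}
T.~A.~Brun, H.~A.~Carteret, and A.~Ambainis,
\emph{Quantum walks driven by many coins},
Phys. Rev. A \textbf{67} (2003), 052317.

\bibitem{MKSI}
S.~Matsuura, Y.~Kawamura, J.~Salfi, and S.~Iso,
\emph{Krylov break times from an inhomogeneous Lieb--Robinson light cone},
arXiv:2608.27399 (2026).

\end{thebibliography}

\end{document}
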